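\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\def\CC{{\mathbf C}}
\def\RR{{\mathbf R}}
\def\PP{{\mathbf P}}
\def\EE{{\mathbf E}}
\def\cE{\mathcal{E}}
\def\cT{\mathcal{T}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\area}{area}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Principal minors and smoothed analysis with Toeplitz noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020\,\emph{Mathematics Subject Classification}. Primary 15B52; Secondary 15B05, 65F35.}

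\begin{abstract}
Adding small independent Gaussians to all entries of a matrix makes both the matrix and its eigenvectors polynomially well conditioned. We determine what happens when the noise is a Gaussian Toeplitz matrix. If the input is Toeplitz, polynomial bounds persist, so Toeplitz matrices can be regularized without losing their structure. For an arbitrary $n\times n$ input and noise of inverse polynomial size, we show that the worst case for both condition numbers is $\exp(\Theta(\sqrt{n\log n}))$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $n\geq 2$ and let $A$ be a complex $n\times n$ matrix. The basic question of smoothed analysis in linear algebra is how well conditioned $A$ becomes after a small random perturbation. Sankar, Spielman and Teng \cite{SST} showed, for real $A$, that if independent Gaussians of variance $\gamma^2$ are added to all entries, then the inverse has norm $O(\sqrt n/\gamma)$ with probability close to one.

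For a diagonalizable matrix $M$, let $\kappa(M)$ be the infimum of $\|S\|\,\|S^{-1}\|$ over all $S$ such that $S^{-1}MS$ is diagonal, and put $\kappa(M)=\infty$ for all other $M$. Here $\|\cdot\|$ is the operator norm. Let $\gap(M)$ be the least distance between two eigenvalues. Banks, Kulkarni, Mukherjee and Srivastava \cite{BKMS} used Gaussian noise to prove a conjecture of Davies \cite{Dav}: every $A$ with $\|A\|\leq 1$ is within distance $\epsilon\leq 1$ of a matrix with $\kappa=O(n^{3/2}/\epsilon)$. Simultaneous polynomial bounds on $\kappa$ and $1/\gap$ are known as pseudospectral shattering, and they underlie the diagonalization algorithm of \cite{BGKS}.

Such perturbations destroy any structure that $A$ may have, and it is natural to ask whether structured noise has the same effect. The zero-preserving perturbations of symmetric matrices were treated in \cite{SST}, and sparse noise in \cite{SSZ}. The Toeplitz case is of particular interest, since Toeplitz matrices admit fast algorithms and often have exponentially large $\kappa$ \cite{RT}. Rump \cite{Ru2} showed that their structured and unstructured distances to singularity agree, and Pan, Svadlenka and Zhao \cite{PSZ} obtained partial estimates for the inverse of a centered Gaussian Toeplitz matrix. To our knowledge, it has remained open whether Toeplitz noise shatters every Toeplitz matrix, and how well it regularizes a matrix that is not Toeplitz. We answer both questions.

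Throughout, $G=(g_{j-i})_{0\leq i,j<n}$, where the $g_k$ are independent standard complex Gaussians. For nonzero $u,v\in\CC^n$ there is always a Toeplitz matrix $T$ with $\langle Tu,v\rangle\neq 0$, because a product of nonzero polynomials is nonzero. In other words, the space of Toeplitz matrices is $1$-generic \cite{Eis}. However, a product of two polynomials of norm one can be exponentially small, so this first order argument does not give good bounds.

Our approach is to write $G$ as a sum of independent rank one matrices indexed by $4n$ points of the unit circle, and to sample the inverse of $A+\gamma G$ at these points. This gives a $4n\times 4n$ matrix $K$ whose principal minors are easy to bound, whatever $A$ is. The problem is then to recover the entries of $K$ from its principal minors. If $A$ is Toeplitz, then $K$ is symmetric up to phases, and minors of size at most two are enough. This leads to our first result.

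\begin{thma}
Let $A$ be a Toeplitz matrix and let $M=A+\gamma G$ with $\gamma>0$.
\begin{enumerate}
\item[(i)] For every $t>0$, we have $\PP(\|M^{-1}\|>t)\leq 64n/(\gamma t)^2$.
\item[(ii)] If $\|A\|\leq 1$, $\gamma\leq 1/n$ and $0<\delta<1$, then with probability at least $1-\delta-4ne^{-n}$,
$$\kappa(M)\leq \frac{34\,n}{\gamma\sqrt\delta}\qquad\text{and}\qquad \gap(M)\geq\frac{\delta\gamma^3}{400\,n^{9/4}}.$$
\end{enumerate}
\end{thma}

Thus $2n-1$ Gaussians give the same bound $O(\sqrt n/\gamma)$ on the inverse as $n^2$ Gaussians do. We also obtain a Toeplitz version of Davies' conjecture, with the bound of \cite{BKMS} multiplied by $O(\sqrt{\log n})$; see Corollary \ref{davies}.

For a general matrix $A$, the principal minors control $K$ only up to a diagonal similarity. We study the flag of level sets of this similarity. Roughly speaking, a drop of size $e^k$ across the flag contributes $k^2$ to the logarithm of a ratio of Toeplitz determinants, while that logarithm is at most of order $n\log(1/\gamma)$. The resulting estimate turns out to be sharp.

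\begin{thmb}
There are absolute constants $c,C>0$ with the following property. Suppose that $e^{-cn}\leq\gamma\leq n^{-2}$, and put $\ell=\log(1/\gamma)$.
\begin{enumerate}
\item[(i)] For every matrix $A$ with $\|A\|\leq 1$, with probability at least $1-\gamma$ both $\|(A+\gamma G)^{-1}\|$ and $\kappa(A+\gamma G)$ are at most $\exp(C\sqrt{n\ell})$.
\item[(ii)] There is a real matrix $A$ with $\|A\|=1$ such that, for every Toeplitz matrix $T$ with $\|T\|\leq\sqrt\gamma$, both $\|(A+T)^{-1}\|$ and $\kappa(A+T)$ are at least $\exp(\sqrt{n\ell}/60)$.
\end{enumerate}
\end{thmb}

Here the inverse of a singular matrix has infinite norm. Since $\|\gamma G\|\leq\sqrt\gamma$ with probability at least $1-4ne^{-n/4}$, the two parts match. For $\gamma=n^{-a}$ with $a\geq 2$ fixed, the worst case is therefore $\exp(\Theta(\sqrt{n\log n}))$. Part (ii) is deterministic, so it rules out polynomial bounds even for Toeplitz perturbations of this size that are chosen with knowledge of $A$. Reversing the order of the rows shows that all our statements about inverses hold for Hankel matrices too.

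We prove the corresponding bounds on the inverse for real noise in Theorem \ref{real}. We do not prove upper bounds on $\kappa$ for real noise, and we do not treat block Toeplitz matrices. Both would be natural next steps.

In the first section we introduce the matrix $K$, bound its principal minors, and show that it can be balanced by a diagonal similarity. A first consequence is a polynomial bound on the eigenvalue gap for every input. The second section contains the proofs of Theorems A and B. Two estimates for submatrices of the Fourier matrix are proved in the appendix.

\section{Introduction to Toeplitz noise and principal minors of the inverse}

Put $N=4n$ and $\Omega=\{\xi\in\CC:\xi^N=-1\}$. This set is a union of four cosets of the group of $n$-th roots of unity, which we simply call the {\it cosets}. Let $V\colon\CC^n\to\CC^\Omega$ be the isometry with entries $V_{\xi j}=N^{-1/2}\xi^j$ for $0\leq j<n$, and let $\Pi=VV^*$. For $\phi\in\CC^\Omega$ we put
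$$T(\phi)=V^*\diag(\phi)V,\qquad\text{so that}\qquad T(\phi)_{ij}=\frac1N\sum_{\xi\in\Omega}\phi(\xi)\,\xi^{j-i}.$$
This is a Toeplitz matrix of norm at most $\max|\phi|$, and $T(1)=I$.

Let $y=(y_\xi)_{\xi\in\Omega}$ consist of independent centered complex Gaussians of variance $s^2$, where $s=\gamma\sqrt N$. The vectors $(N^{-1/2}\xi^k)_\xi$ with $|k|<n$ are orthonormal, hence $T(y)$ has the law of $\gamma G$. From now on we take $M=A+T(y)$. We denote by $\cE$ the event $\max|y_\xi|<2$. If $\gamma\leq 1/n$ and $\|A\|\leq 1$, then
\begin{equation}\label{norm}
\PP(\cE)\geq 1-4ne^{-n},\qquad\text{and}\qquad \|M\|<3\ \text{ on }\cE.
\end{equation}
Since $A$ plus a large multiple of the cyclic shift is invertible and has simple eigenvalues, $M$ has these two properties almost surely.

\begin{definition}
The {\it sampled inverse} of an invertible $n\times n$ matrix $M$ is $K=VM^{-1}V^*$. For $X,Y\subset\Omega$ we write $K_{X,Y}$ for the submatrix with rows $X$ and columns $Y$, and $K_S=K_{S,S}$.
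\end{definition}

Note that $\|K\|=\|M^{-1}\|$. The polynomial $F(y)=\det(A+T(y))$ satisfies
\begin{equation}\label{expansion}
\frac{F(y+z)}{F(y)}=\det(I+\diag(z)K)=\sum_{S\subset\Omega}\det K_S\prod_{\xi\in S}z_\xi .
\end{equation}
In particular, $F$ has degree at most one in each variable, and $\det K_S=\partial_SF/F$, where $\partial_S=\prod_{\xi\in S}\partial/\partial y_\xi$. The next lemma is the rank one averaging argument from the theory of random Schr\"odinger operators; compare \cite{AM} and \cite{Min}.

\begin{lemma}\label{minors}
For every matrix $A$, the following hold.
\begin{enumerate}
\item[(i)] Conditionally on $(y_\eta)_{\eta\neq\xi}$, the probability that $|K_{\xi\xi}|>t$ is at most $(st)^{-2}$.
\item[(ii)] For $0<p<2$ and $S\subset\Omega$, we have $\EE|\det K_S|^p\leq\big(\frac{2}{2-p}\,s^{-p}\big)^{|S|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The density of $y_\xi$ is at most $1/(\pi s^2)$. For every $b\in\CC$ we thus have $\PP(|y_\xi-b|^{-1}>t)\leq(st)^{-2}$, and by integration $\EE|y_\xi-b|^{-p}\leq\frac2{2-p}s^{-p}$. As a function of $y_\xi$, the entry $K_{\xi\xi}=\partial_\xi F/F$ is either zero or of the form $(y_\xi-b)^{-1}$. This gives (i).

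Let $S=\{\xi_1,\ldots,\xi_m\}$ and $F_i=\partial_{\xi_1}\cdots\partial_{\xi_i}F$. We may assume that $F_m$ is not the zero polynomial. Then almost surely
$$\det K_S=\prod_{i=1}^m\frac{F_i}{F_{i-1}}=\prod_{i=1}^m\frac1{y_{\xi_i}-b_i},$$
where $b_i$ does not involve $y_{\xi_1},\ldots,y_{\xi_i}$. We obtain (ii) by integrating over $y_{\xi_1},\ldots,y_{\xi_m}$, in this order.
\end{proof}

Principal minors do not change under diagonal similarity. We now show that this is the only obstruction to bounding the entries. Scaling by the maximal cycle mean goes back to Fiedler and Pt\'ak \cite{FP}, and the comparison between cycle means and singular diagonal perturbations is due, in a sharper form, to Rump \cite{Ru1}.

\begin{lemma}\label{balance}
Let $K$ be a sampled inverse such that $|\det K_S|\leq R^{|S|}$ for every $S\subset\Omega$. Then there is a function $f\colon\Omega\to\RR$ such that
$$|K_{\xi\eta}|\leq 2N^2R\;e^{f(\xi)-f(\eta)}\qquad\text{for all }\xi,\eta\in\Omega.$$
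\end{lemma}

\begin{proof}
Let $\mu$ be the largest geometric mean of the numbers $|K_{\xi\eta}|$ along a directed cycle in $\Omega$, loops included. We have $\mu>0$, since $K$ is not nilpotent. Give the edge from $\xi$ to $\eta$ the weight $\log(|K_{\xi\eta}|/\mu)$, and let $f(\xi)$ be the largest total weight of a walk starting at $\xi$, the empty walk being allowed. This is finite because no cycle has positive weight. By construction, the entries $K'_{\xi\eta}=e^{-f(\xi)}K_{\xi\eta}e^{f(\eta)}$ have modulus at most $\mu$. It remains to prove that $\mu\leq 2N^2R$.

Let $S$ be the vertex set of a cycle attaining $\mu$. Every row of $K'_S$ contains an entry of modulus $\mu$. Choose $x\in\CC^S$ with independent coordinates, uniform on the unit circle. A disc of radius $1/N$ contains at most a fraction $1/(2N)$ of this circle, hence $|(K'_Sx)_\xi|<\mu/N$ has probability at most $1/(2N)$ for each $\xi\in S$. We can thus fix $x$ such that $|(K'_Sx)_\xi|\geq\mu/N$ for all $\xi\in S$. Put $z_\xi=-x_\xi/(K'_Sx)_\xi$ on $S$ and $z_\xi=0$ elsewhere. Then $\max|z_\xi|\leq N/\mu$ and $\det(I+\diag(z)K)=0$. The second equality in (\ref{expansion}) gives $(1+NR/\mu)^N\geq 2$, and therefore $\mu\leq N^2R/\log 2\leq 2N^2R$.
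\end{proof}

If $\lambda$ is a simple eigenvalue of $M$, we denote by $\kappa_\lambda$ the norm of the corresponding spectral projector. When all eigenvalues are simple, diagonalizing $M$ by unit eigenvectors and using Frobenius norms gives
\begin{equation}\label{kappa}
\kappa(M)^2\leq n\sum_\lambda\kappa_\lambda^2 .
\end{equation}
We will bound such sums by the area argument of \cite{BKMS}, in the following form.

\begin{lemma}\label{area}
Let $h$ be a random rational function, with scalar or matrix values, that has simple poles $\lambda$ with residues $R_\lambda$. Let $U$ be a random open subset of the disc $|z|<\rho$. If $\PP(z\in U,\ \|h(z)\|>t)\leq a/t^2$ for all $z$ and $t>0$, then $\EE\sum_{\lambda\in U}\|R_\lambda\|^2\leq a\rho^2$.
\end{lemma}

\begin{proof}
Near $\lambda$ we have $\|h(z)\|=\|R_\lambda\|/|z-\lambda|+O(1)$. Hence
$$\pi\sum_{\lambda\in U}\|R_\lambda\|^2\leq\liminf_{t\to\infty}\,t^2\area\{z\in U:\|h(z)\|>t\},$$
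and we conclude by Fatou's lemma and Fubini's theorem.
\end{proof}

The minors of size two already separate the eigenvalues, with no assumption on the structure of $A$.

\begin{theorem}\label{gapthm}
If $\|A\|\leq 1$ and $0<\epsilon\leq 1$, then
$$\PP\big(\cE\cap\{\gap(M)\leq\epsilon\}\big)\leq 184\,n^{9/4}\gamma^{-3}\epsilon .$$
\end{theorem}

\begin{proof}
Let $\lambda_1,\ldots,\lambda_n$ be the eigenvalues of $M$, and let $K(z)$ be the sampled inverse of $M-z$. The nonzero eigenvalues of $K(z)$ are the $(\lambda_i-z)^{-1}$, so
$$h(z):=\sum_{i<j}\frac1{(\lambda_i-z)(\lambda_j-z)}=\sum_{|S|=2}\det K(z)_S .$$
By Minkowski's inequality and Lemma \ref{minors}, applied to $A-z$, we have
$$\EE|h(z)|^{3/2}\leq 16\,(N^2/2)^{3/2}s^{-3}\leq 46\,n^{3/2}\gamma^{-3}.$$

Let $r=\gap(M)$ and $b_i=\sum_{j\neq i}(\lambda_i-\lambda_j)^{-1}$. Melnikov's identity \cite{Mel} says that for three distinct points, the sum of $1/\big((z_1-z_2)\overline{(z_1-z_3)}\big)$ over their six orderings is the inverse square of their circumradius. In particular it is nonnegative, hence
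$$\sum_i|b_i|^2\geq\sum_{i\neq j}|\lambda_i-\lambda_j|^{-2}\geq r^{-2}.$$
Choose $i$ with $|b_i|\geq 1/(r\sqrt n)$. The function $(z-\lambda_i)h(z)$ is holomorphic for $|z-\lambda_i|<r$, with value $b_i$ at the center. By subharmonicity,
$$\int_{|z-\lambda_i|<r}|h|^{3/2}\geq 4\pi\sqrt r\,|b_i|^{3/2}\geq 4\pi n^{-3/4}r^{-1}.$$
If $\cE$ holds and $r\leq\epsilon$, then this disc lies in $|z|<4$. The assertion follows from Markov's inequality for $\int_{|z|<4}|h|^{3/2}$.
\end{proof}

\section{Conditioning of Toeplitz inputs and of arbitrary inputs}

We begin with Toeplitz inputs. If $M$ is Toeplitz and $J$ is the matrix reversing the coordinates, then the transpose of $M$ is $JMJ$. Since $\overline VJ=\diag(\xi^{1-n})V$, it follows that $K_{\eta\xi}=\xi^{1-n}\eta^{n-1}K_{\xi\eta}$. In particular,
\begin{equation}\label{sym}
|K_{\xi\eta}|^2=|K_{\xi\eta}K_{\eta\xi}|.
\end{equation}

\begin{proof}[Proof of Theorem A]
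By (\ref{sym}), for $\xi\neq\eta$ we have $|K_{\xi\eta}|^2\leq|K_{\xi\xi}K_{\eta\eta}|+|\det K_{\{\xi,\eta\}}|$. Summing over all entries of $K$, we get
$$\|M^{-1}\|^2\leq \Sigma_1^2+2\Sigma_2,\qquad\text{where}\quad \Sigma_m=\sum_{|S|=m}|\det K_S|.$$
Lemma \ref{minors}(i) gives $\EE(|K_{\xi\xi}|-a)^+\leq 1/(s^2a)$ for $a>0$. If $\Sigma_1>u$ and $a=u/(2N)$, then $\sum_\xi(|K_{\xi\xi}|-a)^+>u/2$. Therefore $\PP(\Sigma_1>u)\leq 4N^2/(su)^2$. Lemma \ref{minors}(ii) with $p=1$ gives $\EE\Sigma_2\leq 2N^2/s^2$. We conclude that
$$\PP(\|M^{-1}\|>t)\leq\PP(\Sigma_1>t/\sqrt2)+\PP(\Sigma_2>t^2/4)\leq\frac{16N^2}{s^2t^2}=\frac{64n}{\gamma^2t^2},$$
which is (i).

Since $A-z$ is Toeplitz for every $z$, we may apply Lemma \ref{area} to $h(z)=(M-z)^{-1}$. For all $\gamma,\rho>0$ we obtain
\begin{equation}\label{overlap}
\EE\sum_{|\lambda|<\rho}\kappa_\lambda^2\leq 64\,n\rho^2\gamma^{-2}.
\end{equation}
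Take $\rho=3$. By (\ref{kappa}) and Markov's inequality, the probability that $\cE$ holds and $\kappa(M)^2>1152\,n^2/(\gamma^2\delta)$ is at most $\delta/2$. By Theorem \ref{gapthm}, the probability that $\cE$ holds and the bound on $\gap(M)$ fails is also at most $\delta/2$. Part (ii) now follows from (\ref{norm}).
\end{proof}

\begin{corollary}\label{davies}
Let $A$ be a Toeplitz matrix with $\|A\|\leq 1$, and let $0<\epsilon\leq 1$. There is a Toeplitz matrix $T$ with $\|T\|<\epsilon$ and
$$\kappa(A+T)\leq 46\,n^{3/2}\sqrt{\log(16n)}\,/\epsilon .$$
\end{corollary}

\begin{proof}
Take $\gamma=\epsilon/\sqrt{N\log(4N)}$, so that $\max|y_\xi|<\epsilon$ with probability at least $3/4$. By (\ref{overlap}), we have $\sum_{|\lambda|<2}\kappa_\lambda^2\leq 512\,n\gamma^{-2}$ with probability at least $1/2$. When both events occur, $T=T(y)$ has the required properties by (\ref{kappa}).
\end{proof}

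For an arbitrary input the symmetry (\ref{sym}) is not available, and we have to bound the oscillation of the function $f$ in Lemma \ref{balance}. This is done in the following deterministic statement, which is the main step towards Theorem B.

\begin{theorem}\label{det}
There is an absolute constant $C_0$ with the following property. Suppose that $\log N\leq L\leq n/200$. Let $M$ be an invertible matrix with $\|M\|\leq e^L$, whose sampled inverse satisfies $|\det K_S|\leq e^{L|S|}$ for all $S\subset\Omega$. Then $\|M^{-1}\|\leq\exp(C_0\sqrt{nL})$.
\end{theorem}

Under these assumptions, Lemma \ref{balance} provides a function $f$ with
\begin{equation}\label{gauge}
|K_{\xi\eta}|\leq e^{4L}e^{f(\xi)-f(\eta)}.
\end{equation}
We enumerate $\Omega$ as $\xi_1,\ldots,\xi_N$ so that the values $f_i=f(\xi_i)$ are nonincreasing. We first estimate the drop of $f$ over one dyadic range of indices.

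\begin{lemma}\label{drop}
If $L\geq\log N$, $\|M\|\leq e^L$ and {\rm(\ref{gauge})} holds, then for every integer $j$ with $64L\leq j\leq n$ we have
$$f_j-f_{2j+1}\leq 9\sqrt{jL}\,\log(8en/j).$$
\end{lemma}

\begin{proof}
Put $t=f_{2j+1}+L$ and $\omega=e^{2(f-t)}$. We regard $\omega$ also as a diagonal matrix. Consider the positive definite matrices $P=T(\omega)$ and $Q=T(1/\omega)^{-1}$. We will estimate
$$\Delta=\log\det(I+P)-\log\det(I+Q)$$
from above and from below. Eigenvalues are listed in decreasing order.

By (\ref{gauge}), the matrix $\omega^{-1/2}VM^{-1}V^*\omega^{1/2}$ has norm at most $Ne^{4L}\leq e^{5L}$. We have polar decompositions $\omega^{-1/2}V=U_1Q^{-1/2}$ and $\omega^{1/2}V=U_2P^{1/2}$, with $U_1$ and $U_2$ isometries. Hence $W=Q^{-1/2}M^{-1}P^{1/2}$ has norm at most $e^{5L}$. Comparing singular values in $P^{1/2}=MQ^{1/2}W$, we find that
$$\lambda_i(P)\leq e^{12L}\lambda_i(Q)\qquad\text{for every }i.$$
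Moreover, $\omega\leq e^{-2L}\leq 1/n$ outside $\{\xi_1,\ldots,\xi_{2j}\}$, so $\lambda_i(P)\leq 1/n$ for $i>2j$. Using the first bound for $i\leq 2j$ and the second for $i>2j$, we obtain
\begin{equation}\label{upper}
\Delta\leq 24jL+1\leq 25jL.
\end{equation}

For the lower bound, let $g\in\CC^\Omega$ and $u=V^*g$. We have $\langle Qu,u\rangle=\langle\omega^{-1/2}VQu,\omega^{1/2}g\rangle$ and $\|\omega^{-1/2}VQu\|^2=\langle Qu,u\rangle$. The Cauchy--Schwarz inequality thus gives
\begin{equation}\label{Q}
\langle Qu,u\rangle\leq\|\omega^{1/2}g\|^2 .
\end{equation}
Taking $g=Vu$, we see that $Q\leq P$. Hence all eigenvalues of $I+P$ relative to $I+Q$ are at least $1$. Their product is $e^\Delta$, and we now exhibit many large ones.

Let $k=\lceil\sqrt{jL}\rceil$, so that $k\leq 2\sqrt{jL}\leq j/4$. Some coset contains at least $j/4$ of the points $\xi_1,\ldots,\xi_j$. At least $n$ of the points $\xi_{2n+1},\ldots,\xi_{4n}$ lie outside it, so a different coset contains at least $n/3\geq j/4$ of them. By Lemma \ref{cauchy}, there are subsets $X\subset\{\xi_1,\ldots,\xi_j\}$ and $Y\subset\{\xi_{2n+1},\ldots,\xi_{4n}\}$ with $k$ elements each, such that
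$$\|\Pi_{X,Y}^{-1}\|\leq B:=N^2(8en/j)^{2k}.$$
Let $g$ be supported on $Y$, and let $u=V^*g$. Since $Vu=\Pi g$ and $\omega\geq e^{2(f_j-t)}$ on $X$, we have
$$\langle Pu,u\rangle\geq e^{2(f_j-t)}\|\Pi_{X,Y}\,g\|^2\geq e^{2(f_j-t)}B^{-2}\|g\|^2 .$$
In particular, these vectors $u$ form a space of dimension $k$. Since $\omega\leq 1$ on $Y$, (\ref{Q}) gives $\langle(I+Q)u,u\rangle\leq 2\|g\|^2$. By the min-max principle, $k$ of the relative eigenvalues are at least $e^{2(f_j-t)}/(2B^2)$. Therefore
$$\Delta\geq k\big(2(f_j-t)-2\log B-\log 2\big).$$
Combining this with (\ref{upper}) yields
$$f_j-f_{2j+1}\leq\frac{13jL}{k}+2k\log\frac{8en}j+4L .$$
The lemma follows, because $\sqrt{jL}\leq k\leq 2\sqrt{jL}$, $8L\leq\sqrt{jL}$ and $\log(8en/j)\geq 3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{det}]
All implied constants in this proof are absolute. Let $j_0=\lceil 64L\rceil$, so that $2j_0\leq n$. We apply Lemma \ref{drop} to every $j=2^ij_0\leq n$, and also to $j=n$. Since the series $\sum_{a\geq 0}2^{-a/2}\log(8e\,2^{a+1})$ converges, adding the inequalities gives
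$$f_{j_0}-f_{2n+1}=O(\sqrt{nL}).$$
The hypotheses of Lemma \ref{drop} also hold for $M^*$ and the function $-f$. This gives $f_{2n}-f_{N+1-j_0}=O(\sqrt{nL})$.

Let $Z$ consist of the first $j_0$ and the last $j_0$ points of $\Omega$. We have shown that the oscillation of $f$ on $\Omega'=\Omega\smallsetminus Z$ is $O(\sqrt{nL})$. By (\ref{gauge}), we have $\|K_{\Omega'}\|\leq\exp(O(\sqrt{nL}))$. Now $K_{\Omega'}=V'M^{-1}V'^*$, where $V'$ consists of the rows of $V$ indexed by $\Omega'$. By Lemma \ref{erase}, the matrix $V'$ has a left inverse of norm at most
$$5N^2(en/j_0)^{4j_0}\leq\exp(O(\sqrt{nL})).$$
Multiplying $K_{\Omega'}$ by this left inverse and by its adjoint recovers $M^{-1}$, which gives the bound.
\end{proof}

In the rest of this section we assume that $e^{-cn}\leq\gamma\leq n^{-2}$, unless stated otherwise. By taking $c$ small, we can make $n$ as large, and $\gamma$ and $\ell/n$ as small, as we wish. We do so without further comment.

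\begin{proof}[Proof of Theorem B]
We first bound the inverse. Put $R=\gamma^{-8}$. Lemma \ref{minors}(ii) with $p=1$ shows that, for any input matrix,
$$\PP\big(|\det K_S|>R^{|S|}\text{ for some }S\big)\leq\Big(1+\frac2{sR}\Big)^N-1\leq\gamma^6 .$$
We apply this to $A-z$ and use Theorem \ref{det} with $L=8\ell$. Setting $B=\exp(C_0\sqrt{8n\ell})$, we obtain
\begin{equation}\label{resolvent}
\PP\big(\cE\cap\{\|(M-z)^{-1}\|>B\}\big)\leq\gamma^6\qquad\text{for every }|z|<3.
\end{equation}
The case $z=0$ is the required bound on the inverse.

Next we bound $\kappa(M)$. The estimate (\ref{resolvent}) does not have the quadratic tail needed in Lemma \ref{area}, so we isolate one variable. Fix $\xi\in\Omega$, let $y'$ denote the variables other than $y_\xi$, and let $w=V^*e_\xi$. Changing $y_\xi$ adds a multiple of $ww^*$ to $M$. This does not affect $\adj(M-z)w$, $w^*\adj(M-z)$ or $a=w^*\adj(M-z)w$. Where $a\neq 0$, we write $\det(M-z)=a\,(y_\xi-b)$ and put
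$$\Psi=\frac{\|\adj(M-z)w\|\;\|w^*\adj(M-z)\|}{|a|^2}.$$
Thus $a$, $b$ and $\Psi$ are functions of $(z,y')$ alone. For $y_\xi\neq b$, the sampled inverse $K(z)$ of $M-z$ satisfies
\begin{equation}\label{psi}
K(z)_{\xi\xi}=(y_\xi-b)^{-1}\qquad\text{and}\qquad\Psi\,|K(z)_{\xi\xi}|^2\leq\|(M-z)^{-1}\|^2 .
\end{equation}

If all coordinates of $y'$ have modulus less than $2$, let $U_\xi$ be the open set of those $z$ for which
$$|z|<3,\qquad a\neq 0,\qquad |b|<2,\qquad\Psi>16B^2 .$$
Otherwise let $U_\xi$ be empty. This set depends only on $y'$. If $z\in U_\xi$ and $|y_\xi|<2$, then $\cE$ holds and $\|(M-z)^{-1}\|>B$ by (\ref{psi}). Since $\PP(|y_\xi|<2)\geq 1/2$, it follows from (\ref{resolvent}) that $\PP(z\in U_\xi)\leq 2\gamma^6$. Lemma \ref{minors}(i) now gives
$$\PP\big(z\in U_\xi,\ |K(z)_{\xi\xi}|>t\big)\leq 2\gamma^6(st)^{-2}.$$
For an eigenvalue $\lambda$ with spectral projector $P_\lambda$, let $r_{\lambda,\xi}=(VP_\lambda V^*)_{\xi\xi}$. Up to sign, this is the residue of $K(z)_{\xi\xi}$ at $\lambda$. We apply Lemma \ref{area} to $K(z)_{\xi\xi}$, once on $U_\xi$ and once on the disc $|z|<3$, and sum over $\xi$. As $N/s^2=\gamma^{-2}$, we get
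$$\EE\sum_\xi\sum_{\lambda\in U_\xi}|r_{\lambda,\xi}|^2\leq 18\gamma^4\qquad\text{and}\qquad\EE\sum_\xi\sum_{|\lambda|<3}|r_{\lambda,\xi}|^2\leq 9\gamma^{-2}.$$
Hence, outside an event of probability at most
$$4ne^{-n}+\gamma^6+18N^2\gamma^4+9\gamma^2\leq\gamma,$$
the following all hold: the event $\cE$, the bound $\|M^{-1}\|\leq B$, the bound $|r_{\lambda,\xi}|<1/N$ whenever $\lambda\in U_\xi$, and the bound $|r_{\lambda,\xi}|\leq\gamma^{-2}$ for all $\lambda$ and $\xi$.

Assume this, and let $\lambda$ be an eigenvalue. Since $\sum_\xi r_{\lambda,\xi}$ is the trace of $P_\lambda$, which is $1$, there is $\xi$ with $|r_{\lambda,\xi}|\geq 1/N$. In particular $\lambda\notin U_\xi$. The matrix $\adj(M-\lambda)$ is a nonzero multiple of the rank one matrix $P_\lambda$. At $z=\lambda$ we therefore have $a\neq 0$, $b=y_\xi$ and $\Psi=\kappa_\lambda/|r_{\lambda,\xi}|$. The only condition in the definition of $U_\xi$ that can fail is the last one. We conclude that $\kappa_\lambda\leq 16B^2\gamma^{-2}$, and (\ref{kappa}) completes the proof of (i).

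We now construct the matrix in (ii). We identify $u\in\CC^n$ with the function $\sum_j u_je^{\mathrm{i}j\theta}$ on the circle. For a continuous function $\psi$, let $\cT(\psi)$ be the Toeplitz matrix defined by
$$\langle\cT(\psi)u,v\rangle=\frac1{2\pi}\int_0^{2\pi}\psi\,u\,\overline v\,d\theta .$$
Put $\tau=\sqrt{n\ell}/30$ and $\omega=e^{2\tau\cos\theta}$. Let $\lambda_1\geq\cdots\geq\lambda_n>0$ be the eigenvalues of the real symmetric matrix $\cT(\omega)$. Conjugation by $\diag((-1)^j)$ takes $\cT(\omega)$ to $\cT(1/\omega)$, so the latter has the same eigenvalues.

Let $d=\lceil 20\tau\rceil$ and $m=n+d$, and let $p$ be the Taylor polynomial of degree $d$ of $e^{2\tau x}$. On $[-1,1]$ the remainder is at most $e^{2\tau}(2e\tau/(d+1))^{d+1}\leq e^{-18\tau}$. Hence $\frac12\omega\leq p(\cos\theta)\leq\frac32\omega$. The trigonometric polynomial $p(\cos\theta)|u|^2$ has degree less than $m$, so its mean over the circle equals its mean over the $m$-th roots of unity. It follows that $\cT(\omega)$ is at most three times a compression of the diagonal matrix with entries $\omega(2\pi k/m)$, $0\leq k<m$. By interlacing,
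$$\lambda_j\leq 3\exp\Big(2\tau\cos\frac{\pi(j-1)}m\Big).$$
If $i+j=n$, the two corresponding angles add up to $\pi-\pi(d+2)/m$, so the sum of their cosines is at most $\pi(d+2)/m\leq 80\tau/n$. We also have $(n-1)/m\geq 2/3$. Therefore
\begin{equation}\label{eigen}
\sqrt{\lambda_j\lambda_{n-j}}\leq 3e^{80\tau^2/n}\leq 3\gamma^{-1/8}\quad\text{for }1\leq j<n,\qquad\text{and}\qquad\lambda_n\leq 3e^{-\tau}.
\end{equation}

Choose real orthonormal eigenbases $u^{(1)},\ldots,u^{(n)}$ of $\cT(\omega)$ and $v^{(1)},\ldots,v^{(n)}$ of $\cT(1/\omega)$, both with eigenvalues $\lambda_1,\ldots,\lambda_n$. We define $A$ by
$$Au^{(j)}=v^{(n-j)}\quad\text{for }1\leq j<n,\qquad Au^{(n)}=0 .$$
This is a real matrix of norm $1$. For any matrix $H$, let $\widetilde H$ be the matrix with entries $\widetilde H_{ij}=\langle Hu^{(j)},v^{(i)}\rangle/\sqrt{\lambda_i\lambda_j}$.

Let $T$ be Toeplitz with $\|T\|\leq\sqrt\gamma$, let $|z|\leq\sqrt\gamma$, and put $H=T-z$. Summing the absolute values of the entries in the first row and column, we see that $H=\cT(\psi)$ with $\max|\psi|\leq 3\sqrt{n\gamma}\leq\eta:=3\gamma^{1/4}$. By the Cauchy--Schwarz inequality,
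$$|\langle Hu,v\rangle|^2\leq\eta^2\,\langle\cT(\omega)u,u\rangle\,\langle\cT(1/\omega)v,v\rangle,$$
that is, $\|\widetilde H\|\leq\eta$. The last row and column of $\widetilde A$ vanish. Its leading block of size $n-1$ is antidiagonal, with entries at least $\gamma^{1/8}/3\geq 2\eta$ by (\ref{eigen}). The leading block of $\widetilde A+\widetilde H$ thus has an inverse of norm at most $1/\eta$. Hence there is $x\in\CC^n$, with last coordinate $1$ and $\|x\|\leq\sqrt2$, such that the first $n-1$ coordinates of $(\widetilde A+\widetilde H)x$ vanish. The last coordinate has modulus at most $\sqrt2\,\eta$. The vector $u=\sum_jx_j\lambda_j^{-1/2}u^{(j)}$ then satisfies
$$\|u\|\geq\lambda_n^{-1/2}\qquad\text{and}\qquad\|(A+H)u\|\leq\sqrt2\,\eta\,\lambda_n^{1/2}.$$
By (\ref{eigen}), we obtain $\|(A+T-z)^{-1}\|\geq e^\tau$ for every $|z|\leq\sqrt\gamma$.

The case $z=0$ gives the first assertion in (ii). For the second, we may assume that $\kappa=\kappa(A+T)$ is finite. The norm of $(A+T-z)^{-1}$ is at most $\kappa$ divided by the distance from $z$ to the spectrum. The disc $|z|\leq\sqrt\gamma$ is therefore covered by $n$ discs of radius $\kappa e^{-\tau}$. Comparing areas, we get $\kappa\geq e^\tau\sqrt{\gamma/n}\geq e^{\tau-\ell}\geq e^{\tau/2}$, as required.
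\end{proof}

\begin{remark}
The matrix $A$ just constructed shows that the two halves of pseudospectral shattering can come apart. By Theorem \ref{gapthm}, the eigenvalues of $A+\gamma G$ are polynomially separated with high probability, although its eigenvectors are superpolynomially ill conditioned.
\end{remark}

We end this section with real noise. Let $G_\RR$ be defined like $G$, but with independent standard real Gaussians.

\begin{theorem}\label{real}
Let $M=A+\gamma G_\RR$.
\begin{enumerate}
\item[(i)] If $A$ is Toeplitz, then $\PP(\|M^{-1}\|>t)\leq 160\,(4n)^{5/2}/(\gamma t)$ for all $\gamma,t>0$.
\item[(ii)] There are absolute constants $c,C>0$ such that if $\|A\|\leq 1$ and $e^{-cn}\leq\gamma\leq n^{-2}$, then $\|M^{-1}\|\leq\exp(C\sqrt{n\ell})$ with probability at least $1-\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $\Omega$ splits into $N/2$ pairs $\{\xi,\overline\xi\}$. We choose one independent complex Gaussian $y_\xi$ of variance $s^2$ for each pair, and put $y_{\overline\xi}=\overline{y_\xi}$. Then $T(y)$ has the law of $\gamma G_\RR$, the matrix $M$ is almost surely invertible, and (\ref{norm}) and (\ref{expansion}) remain valid. The real and imaginary parts of the chosen $y_\xi$ are independent real coordinates of variance $s^2/2$.

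For (i), fix $\xi,\eta\in\Omega$. By (\ref{expansion}) and (\ref{sym}), we have $|K_{\xi\eta}|^2=|\partial_\xi\partial_\eta\log F|$. Let $e_p$ run over the at most four real coordinate vectors belonging to the pairs of $\xi$ and $\eta$. Each of $\partial_\xi$ and $\partial_\eta$ has the form $\frac12(\partial_{e_p}\pm\mathrm{i}\,\partial_{e_q})$. By polarization, $|K_{\xi\eta}|^2\leq\max_e|\partial_e^2\log F|$, where $e$ runs over the at most $16$ unit vectors $e_p$ and $(e_p\pm e_q)/\sqrt2$ with $p<q$. On a line with direction $e$, the polynomial $F$ has degree at most $4$. Thus $|\partial_e^2\log F|>t^2$ forces the coordinate on this line to be within $2/t$ of one of at most four roots, which has conditional probability at most $10/(st)$. Hence $\PP(|K_{\xi\eta}|>t)\leq 160/(st)$. Since $\|M^{-1}\|\leq N\max|K_{\xi\eta}|$, a union bound gives (i).

For (ii), write $y=sx$ and $\Phi(x)=F(sx)$. The Carbery--Wright inequality \cite{CW} says that a real polynomial $q$ of degree at most two in Gaussian variables satisfies $\PP(|q|\leq\epsilon\|q\|_{L^2})=O(\sqrt\epsilon)$. We apply it to the real or imaginary part of $q=a_0+a_1x_\xi+a_2\overline{x_\xi}+a_3|x_\xi|^2$. This gives an absolute constant $C_1$ such that
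\begin{equation}\label{cw}
\EE\big(\max_i|a_i|\,/\,|q|\big)^{1/4}\leq C_1 .
\end{equation}
For a set $P$ of pairs, regard $\Phi$ as a polynomial in the variables belonging to $P$, and let $[\Phi]_P$ be the largest modulus of a coefficient. This is a function of the remaining variables. If $P'$ is obtained by adding one pair to $P$, then (\ref{cw}) shows that the expectation of $([\Phi]_{P'}/[\Phi]_P)^{1/4}$ over the variable of this pair is at most $C_1$. Integrating successively as in Lemma \ref{minors}, we get $\EE([\Phi]_P/|\Phi|)^{1/4}\leq C_1^{|P|}$.

Consequently $[\Phi]_P\leq\gamma^{-12|P|}|\Phi|$ for all $P$, except with probability at most $(1+C_1\gamma^3)^N-1\leq\gamma^2$. Suppose that this holds, as well as $\cE$, so that $\max|x_\xi|\leq 1/\gamma$. Given $S\subset\Omega$, let $P$ be the set of pairs meeting $S$. Then
$$|\det K_S|=s^{-|S|}\frac{|\partial_S\Phi|}{|\Phi|}\leq\gamma^{-|S|}(1+1/\gamma)^{2|P|}\frac{[\Phi]_P}{|\Phi|}\leq\gamma^{-16|S|}.$$
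We conclude by Theorem \ref{det} with $L=16\ell$.
\end{proof}

Since the matrix in Theorem B(ii) is real, the bound in Theorem \ref{real}(ii) is sharp up to the constant $C$, even for real inputs.

\section{Appendix}

We prove here the two facts about $V$ and $\Pi=VV^*$ that were used for Theorem \ref{det}. Both rest on the observation that the block of $\Pi$ between two different cosets is a Cauchy matrix.

\begin{lemma}\label{cauchy}
Let $X_0$ and $Y_0$ be subsets of two different cosets, each with at least $m$ elements, where $m$ is a real number. For every integer $k$ with $1\leq k\leq m$, there are subsets $X\subset X_0$ and $Y\subset Y_0$ with $k$ elements each, such that $\Pi_{X,Y}$ is invertible and
$$\|\Pi_{X,Y}^{-1}\|\leq N^2(2en/m)^{2k}.$$
\end{lemma}

\begin{proof}
For $\xi\in X_0$ and $\eta\in Y_0$, the number $\zeta=(\xi/\eta)^n$ is a fixed fourth root of unity different from $1$, and
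$$\Pi_{\xi\eta}=\frac1N\sum_{j=0}^{n-1}(\xi/\eta)^j=\frac{(1-\zeta)\,\eta}{N}\cdot\frac1{\eta-\xi}.$$

Let $q=\lfloor m/k\rfloor\geq m/(2k)$. List $X_0$ in cyclic order, and let $X$ consist of the points in positions $q,2q,\ldots,kq$. Cyclically consecutive points of $X$ are separated by an angle of at least $2\pi q/n$. For a fixed $\xi\in X$, the $i$-th nearest other point of $X$ is thus at angular distance at least $\lceil i/2\rceil\,2\pi q/n$, and hence at Euclidean distance at least $2iq/n$. Since $(k-1)!\geq(k/e)^{k-1}$, we obtain
$$\prod_{\xi'\in X\smallsetminus\{\xi\}}|\xi-\xi'|\geq(k-1)!\,(2q/n)^{k-1}\geq\Big(\frac m{en}\Big)^{k-1}.$$
We choose $Y\subset Y_0$ in the same way.

The Cauchy matrix $(1/(\eta-\xi))_{\xi\in X,\eta\in Y}$ is invertible, and by the classical formula \cite{Sch} the $(\eta,\xi)$ entry of its inverse has modulus
$$\frac{\prod_{\eta'\in Y}|\xi-\eta'|\;\prod_{\xi'\in X\smallsetminus\{\xi\}}|\xi'-\eta|}{\prod_{\xi'\in X\smallsetminus\{\xi\}}|\xi-\xi'|\;\prod_{\eta'\in Y\smallsetminus\{\eta\}}|\eta-\eta'|}\leq 2^{2k-1}\Big(\frac{en}m\Big)^{2k-2}.$$
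As $|1-\zeta|\geq 1$ and $k\leq m\leq n$, the assertion follows.
\end{proof}

\begin{lemma}\label{erase}
Let $Z\subset\Omega$ with $1\leq|Z|\leq n$, and let $V'$ be obtained from $V$ by deleting the rows indexed by $Z$. For every $u\in\CC^n$ we have
$$\|u\|\leq 5N^2(2en/|Z|)^{2|Z|}\,\|V'u\|.$$
\end{lemma}

\begin{proof}
Let $\Gamma$ be a coset meeting $Z$, and put $Y=\Gamma\cap Z$ and $k=|Y|$. Any other coset has at least $n-(|Z|-k)\geq k$ points outside $Z$. Let $X$ be a set of $k$ such points in one coset. We apply Lemma \ref{cauchy} with $m=k$. Since $(2en/k)^{2k}$ increases with $k$ for $k\leq n$, we get
$$\|\Pi_{X,Y}^{-1}\|\leq B:=N^2(2en/|Z|)^{2|Z|}.$$

Let $V_\Gamma$ consist of the rows of $V$ indexed by $\Gamma$, and let $w=Vu$. The matrix $2V_\Gamma$ is unitary, so $u=4V_\Gamma^*w_\Gamma$ and $\|u\|=2\|w_\Gamma\|$. Applying the rows of $V$ indexed by $X$, we find
$$\tfrac14w_X=\Pi_{X,Y}\,w_Y+\Pi_{X,\Gamma\smallsetminus Y}\,w_{\Gamma\smallsetminus Y}.$$
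Both $X$ and $\Gamma\smallsetminus Y$ avoid $Z$, hence $\|w_Y\|\leq\frac54B\|V'u\|$. Therefore $\|u\|\leq 2(1+\frac54B)\|V'u\|\leq 5B\|V'u\|$.
\end{proof}

\end{document}
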